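\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}[1]{\textsf{#1}}

\begin{document}

\title{The Trade-Off Between Scale and Temperature Complexity\\ in the Self-Assembly of Arbitrary Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many temperature changes a fixed tile set needs in order to assemble a scaled copy of an arbitrary finite shape $X$ in the multiple temperature model. Summers (\emph{Algorithmica}, 2012) gave two constructions. One uses $O(K(X))$ temperatures, where $K$ is Kolmogorov complexity, at a scale governed by the running time of a shortest program for $X$. The other uses $O(|X|)$ temperatures at scale $22$. We first give a single tile set that assembles the $c$-scaling $X^c$, for every $X$ and every $c\ge2$, with $O(K(X^c)+h(X)/c)$ temperatures, where $h(X)$ is the height of $X$. This improves both constructions. Scale $2$, the least possible, suffices with $O(K(X)+h(X))$ temperatures, and scale $1+\lceil h(X)/K(X)\rceil$ suffices with $O(K(X))$ temperatures. We then prove a matching lower bound: there are shapes of height $n$ and Kolmogorov complexity $O(\log n)$ for which every tile set needs $\Omega(n/c)$ temperatures at scale $c$. Hence no tile set combines a constant scale with $O(K(X))$ temperatures, which answers the open question of Summers in the negative.
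\end{abstract}

\section{Introduction}

In algorithmic self-assembly, an object is specified by the local binding rules of its parts. The standard mathematical setting is Winfree's abstract Tile Assembly Model (aTAM) \cite{Win98}, an idealization of the DNA constructions that go back to Seeman \cite{See82}. Square tiles join a growing assembly one at a time, whenever the glues they match have total strength at least a threshold called the temperature. The model simulates Turing machines, and the number of tile types plays the role of program size. This number is $\Theta(\log N/\log\log N)$ for almost all $N\times N$ squares \cite{RW00,ACGH01}. For an arbitrary shape $X$, Soloveichik and Winfree \cite{SW07} showed that it is $\Theta(K(X)/\log K(X))$ if the shape may be scaled up freely.

Those results use a new tile set for each target. Several extensions of the aTAM keep the tiles fixed and deliver the target in another way, for instance by a schedule of mixing steps \cite{DDF08} or by tile concentrations \cite{Dot10}. In the \emph{multiple temperature model} of Aggarwal et al.\ \cite{AGKS05}, the input is a sequence of temperatures, and raising the temperature can break off weakly attached parts of the assembly. Kao and Schweller \cite{KS06} showed how to write a binary string into an assembly with $O(1)$ temperature changes per bit. From this they obtained one tile set that builds every $N\times N$ square with $O(\log N)$ temperatures.

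Summers \cite{Sum12} extended temperature programming to arbitrary shapes. His first tile set uses $O(K(X))$ temperatures, but it runs a shortest program for $X$ inside one block of the scaled shape, so the scale depends on the running time of that program. His second tile set works at scale $22$ and uses $O(|X|)$ temperatures. He proved that no tile set works at scale $1$, and asked whether a constant scale can be combined with $O(K(X))$ temperatures. To our knowledge these are still the best bounds in the model, and the question has remained open. Patitz and Rogers \cite{PR25} recently gave constructions at the same two extremes in a different model, in which temperature controls glue blockers.

In other models, a small scale is compatible with an optimal program size, because the computation can be discarded once it has run. Demaine, Patitz, Schweller and Summers \cite{DPSS11} reach logarithmic scale by dissolving RNA tiles. Constant scale is reached by Schiefer and Winfree \cite{ScW15} with a controlling reaction network, and by Luchsinger, Schweller and Wylie \cite{LSW16} with repulsive glues (see also \cite{CLSW18}). Since heating also discards tiles, these results might suggest a positive answer to Summers's question.

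We show that the answer is negative, and we determine the worst-case trade-off between scale and number of temperatures. Let $h(X)\le|X|$ be the height of $X$. We construct one tile set that assembles $X^c$, for every $c\geq 2$, with $O(K(X^c)+h(X)/c)$ temperatures. Its two extreme cases compare with the earlier constructions as follows.
\begin{center}
\begin{tabular}{lll}
 & Scale & Temperatures\\ \hline
\cite[Theorem 3.5]{Sum12} & $22$ & $O(|X|)$\\
Corollary~\ref{cor:two} & $2$ & $O(K(X)+h(X))$, which is always $O(|X|)$\\ \hline
\cite[Theorem 3.1]{Sum12} & polynomial in the running time & $O(K(X))$\\
Corollary~\ref{cor:short} & $1+\lceil h(X)/K(X)\rceil$ & $O(K(X))$
\end{tabular}
\end{center}
Both terms of the bound are necessary. Every shape needs $\Omega(K(X^c))$ temperatures, because the temperature sequence describes it. We prove that some shapes with $K(X)=O(\log h(X))$ also need $\Omega(h(X)/c)$ temperatures. The reason is that one temperature phase can carry only $O(\ell)$ bits into an $\ell\times\ell$ square, however much computation takes place outside it.

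The construction borrows the idea of a disposable computation from the work just cited, and it stores its program with a variant of the bit-flip gadget of \cite{KS06}. Its new ingredient is a scaffold that is repeatedly grown and melted, each time delivering $c-1$ rows of $X$. The lower bound builds on the window movies of Meunier et al.\ \cite{MPS14}. Furcy, Summers and Wendlandt \cite{FSW18} used planarity and Catalan numbers to count such movies at temperature $1$. We obtain a singly exponential count at every temperature, with detachment allowed, and this makes the bounds match without a logarithmic gap.

Section 2 fixes the model. Section 3 gives the construction, and Section 4 proves the lower bound. Section 5 closes with an open question. The tile types of two auxiliary gadgets are given in the technical appendix.

\section{Preliminaries}

We call the points of $\Z^2$ \emph{cells}. A \emph{shape} is a finite nonempty set of cells that is connected in the grid. Its \emph{height} $h(X)$ is the number of rows that it meets, and its \emph{$c$-scaling} is
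$X^c=\{(x,y)\mid(\lfloor x/c\rfloor,\lfloor y/c\rfloor)\in X\}$.
Fix a universal Turing machine $U$, and let $K(X)$ be the length of a shortest nonempty binary program on which $U$ lists the points of a translate of $X$. We have $K(X)=O(|X|)$, by encoding a walk around a spanning tree, and $K(X^c)\le K(X)+O(\log c)$ for $c\ge 2$. Theorem numbers for \cite{Sum12} refer to the arXiv version.

\subsection{The Abstract Tile Assembly Model}

A \emph{glue} consists of a label and a nonnegative integer strength. A \emph{tile type} has a glue on each of its north, east, south and west sides. Sides that we do not mention have strength $0$. An \emph{assembly} is a partial map from cells to tile types. A tile \emph{presents} each of its glues to the adjacent cell on that side. Two tiles that present equal glues to each other form a \emph{bond} of that strength. A glue of positive strength presented to a tile that does not match it is a \emph{mismatch}.

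At temperature $\tau$, a tile can \emph{attach} at an empty cell if the bonds it would form have total strength at least $\tau$. An assembly is \emph{$\tau$-stable} if every partition into two nonempty parts breaks bonds of total strength at least $\tau$.

\subsection{The Multiple Temperature Model}

A system is a triple $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$, where $T$ is a finite tile set, $\sigma$ is a single seed tile at the origin, and the $\tau_i$ are positive integers. (At temperature $0$ growth never stops.) The length $k$ is the \emph{temperature complexity}. A \emph{run} starts from $\sigma$ and passes through $k$ phases. A step of phase $i$ either attaches a tile at temperature $\tau_i$, or deletes a set of tiles that avoids the seed and is bonded to the rest with total strength less than $\tau_i$. Steps occur in any order, and the phase ends when none is possible. As in \cite{Sum12}, the system \emph{uniquely produces} a shape if every run is finite and all complete runs end in the same assembly, whose domain is that shape. We identify shapes that differ by a translation.

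The union of two $\tau$-stable subassemblies containing the seed is $\tau$-stable. So every assembly has a largest such subassembly, its \emph{$\tau$-core}. No deletion at temperature $\tau$ touches the core, and deleting for as long as possible leaves exactly the core. A phase that starts from a $\tau$-stable assembly consists of attachments only.

\begin{fact}\label{fact:heat}
Suppose that no tile can attach to $\alpha$ at temperature $\tau$. Suppose also that, at each occupied cell $p$ outside the $\tau$-core, any tile type that matches a mismatch presented to $p$ would bind to the neighbors of $p$ with total strength less than $\tau$. Then a phase at temperature $\tau$ that starts from $\alpha$ always ends in the $\tau$-core.
\end{fact}

\begin{proof}
Consider the first attachment, at a cell $p$. Only deletions precede it, so $p$ was occupied and then vacated. The glues that $\alpha(p)$ matched and that are still presented to $p$ were all broken by that deletion, so their total strength is less than $\tau$. The new tile must therefore match a mismatch, contrary to the hypothesis.
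\end{proof}

\section{Self-Assembly of Arbitrary Shapes at Every Scale $c\ge 2$}

\begin{theorem}\label{thm:upper}
There exist a tile set $T$ and a seed tile $\sigma$ with the following property. For every shape $X$ and every integer $c\ge2$, there is a temperature sequence with all $\tau_i\le22$ and
\[
k\le 4K(X^c)+3\left\lceil\frac{h(X)}{c-1}\right\rceil+6
\]
such that $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ uniquely produces $X^c$.
\end{theorem}

We prove the theorem in Sections 3.1--3.4 and derive its two extreme cases in Section 3.5.

\subsection{Overview and Layout}

Let $\pi$ be a shortest program for $Y=X^c$. We may assume that $c$ is the largest integer for which $Y$ is a translate of the $c$-scaling of a shape, since passing to that integer does not increase the bound. Then $\pi$ determines $c$ and $X$. Translate $Y$ so that the origin is the westmost cell of its lowest row. \emph{Block} $(i,j)$ is the set of cells with $(\lfloor x/c\rfloor,\lfloor y/c\rfloor)=(i,j)$, and $Y$ is a union of blocks. Put
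\[
R=\lceil h(X)/(c-1)\rceil,\qquad y_t=t\,c(c-1)\quad(0\le t\le R).
\]
The rows $y_t$ are the \emph{injection rows}. \emph{Batch} $t$ consists of the rows $y_t\le y<y_{t+1}$, which make up $c-1$ rows of blocks. All of $Y$ lies below row $y_R$.

Figure~\ref{fig:layout} shows the layout. First a \emph{loader} stores $\pi$ below the seed. At temperature $14$, two Turing machines read it and lay a \emph{floor} under row $0$. A region containing $Y$, the \emph{body}, then grows on the floor in $R$ rounds. To its east is a \emph{margin}, which carries $\pi$ and the round number. Round $t$ has three phases.
\begin{itemize}
\item At temperature $12$, a \emph{scaffold} grows from the margin. It computes the data for batch $t$ and lowers them onto row $y_t$, where tiles called \emph{readers} pick them up.
\item At temperature $14$, the scaffold melts away.
\item At temperature $13$, the rest of the batch grows from row $y_t$.
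\end{itemize}
A last phase at temperature $22$ removes every tile outside $Y$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5,every node/.style={font=\small}]
\draw (-9,0)--(-2.1,0)--(-2.1,-1.5)--(-9,-2.6)--cycle;
\node at (-5.6,-1) {west machine};
\draw (-2.1,0) rectangle (0.3,-1.5); \node at (-0.9,-.75) {loader};
\draw (0.3,0)--(10,0)--(10,-2.8)--(0.3,-1.5)--cycle;
\node at (5,-1) {east machine};
\draw (-7.5,0)--(-5,2.5)--(6.5,2.5)--(6.5,0)--cycle; \node at (2,1.3) {body};
\fill (-0.1,0) rectangle (0.3,0.4); \node at (-1,.5) {seed};
\draw (6.5,0) rectangle (10.3,3); \node at (8.4,1.3) {margin};
\draw[fill=gray!30] (-5,2.5) rectangle (6.5,3); \node at (-6.7,2.75) {row $y_t$};
\draw[dashed] (-5,3)--(-5,3.8)--(6.5,7)--(6.5,3);
\draw[dashed] (6.5,7)--(12.5,7)--(10.3,3);
\node at (2.8,4.4) {curtain}; \node at (8.9,5) {machine};
\end{tikzpicture}
\caption{Round $t$, not to scale. The two dashed parts form the scaffold.}
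\label{fig:layout}
\end{figure}

Outside the loader, each tile type other than the seed has one or two \emph{input} sides. All other sides of positive strength are \emph{outputs}. Labels from different families below are distinct, and the types will satisfy three conditions.
\begin{itemize}
\item[(T1)] A single input has strength at least $12$. Each of two inputs has strength between $1$ and $11$.
\item[(T2)] A type is determined by its input sides and the glues on them.
\item[(T3)] A glue that is an output on some side occurs on the opposite side only as an input.
\end{itemize}

We use two gadgets, whose proofs are in the appendix. The first is a form of the usual Turing machine simulation \cite{Win98,RW00}. Each copy has its own \emph{letter glues}, of strength $7$, and its own \emph{start glue}.

\begin{lemma}\label{lem:machine}
Let $\tau\in\{12,14\}$, let $\Gamma$ be a finite set of glues, let $g\in\Gamma$, and let $f$ be a partial computable map from words to nonempty words over $\Gamma$. There is a finite set of tile types, satisfying (T1)--(T3), with the following behavior. Suppose that a row presents northward the letter glues of $\vdash\! u$, followed by the start glue of strength $\tau$, and that $f(u)$ is defined. Then a finite assembly without mismatches grows above the row and flush with its west end. The inputs of each tile have total strength exactly $\tau$. The only exposed glues are outputs on the west side, which read $g^sf(u)$ from bottom to top, for some $s$ computable from $u$.
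\end{lemma}

For $s\in\{3,7,11\}$, let $\gamma_s$ be a fixed glue of strength $s$.

\begin{lemma}\label{lem:loader}
There is a finite set of tile types such that, for every $\pi$, at most $4|\pi|+4$ temperatures from $\{15,\dots,18\}$ uniquely grow from the seed a $14$-stable rectangle in columns $-6,\dots,0$ below row $0$. The rectangle has the following properties.
\begin{itemize}
\item[(a)] It is joined to the seed by one bond of strength $18$, and presents $\gamma_7$ to $(-6,0),\dots,(-1,0)$.
\item[(b)] Its east and west sides present letter glues that encode $\pi$, beginning with $\vdash$ at the top. Its only other exposed glue has strength $14$. This glue starts a \emph{closing row} underneath, made of tiles with single inputs of strength $14$, whose two ends present start glues.
\item[(c)] A type that matches a mismatch inside the rectangle would bind there with total strength at most $18$.
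\end{itemize}
The glues $\gamma_7$, the letter glues and the start glues are outputs. The remaining glues of these types are used nowhere else, apart from the bond to the seed.
\end{lemma}

Let $\nu(i,j)\in\{0,1\}^{3\times3}$ record which of the nine blocks centered at block $(i,j)$ lie in $Y$. Put $w(y)=y-A$, where $A$ is the least positive integer such that $A\equiv-1\pmod c$ and $w(y_R)+2<c(i_0-1)$. Here $i_0\le 0$ is the least column index of a block of $Y$. Row $y$ of the body will start in column $w(y)$, so its first three cells lie in blocks with $\nu=0$.

The floor comes from two copies of Lemma~\ref{lem:machine} with $\tau=14$ and $g=\gamma_7$. They are turned so that they grow east and west from the loader, in the rows $y\le-1$, and present their output to row $0$. The west machine outputs $\gamma_7^A$. The east machine outputs
\[
\gamma_7^{\,b}\;\mu\;\pi\;\bullet^{R+1}\dashv .
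\]
Here $b$ is the first column east of $Y$, and $\mu$ is a glue of strength $14$. The symbols after $\mu$ are letter glues of a third machine, which belongs to the scaffold. Let $m>b$ be the column of $\mu$, and let $e-1$ be the column of $\dashv$. Both are computable from $\pi$.

The body consists of the cells with $0\le y<y_R$ and $w(y)\le x<m$. The margin consists of the cells with $0\le y\le y_R$ and $m\le x\le e$. A cell $(x,y_t)$ is a \emph{reader} if
\[
w(y_t)\le x\le m-2,\qquad x\bmod c\text{ is odd},\qquad (x,y_t)\ne(-1,0).
\]
We will use the following consequences of this definition.
\begin{itemize}
\item The first cell of each injection row is a reader, since $w(y_t)\equiv1\pmod c$.
\item The east neighbor of a reader is a non-reader in a column less than $m$, and is not the seed.
\item At most three non-readers are consecutive in an injection row of the body.
\item A reader lies in the same block as the cells to its west and north.
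\end{itemize}

\subsection{Bond Strengths in the Body}

We give the strengths $(W,S)$ of the west and south edges of each body cell $q$. The seed has $W=0$, and its south edge is the bond to the loader. For every other cell:
\begin{itemize}
\item[(S1)] If $q$ is first in its row, then $(W,S)=(0,7)$ in an injection row and $(0,13)$ otherwise.
\item[(S2)] If $q$ is any other reader, then $(W,S)=(0,11)$ when $q$ and its south neighbor both lie in $Y$, and $(11,0)$ otherwise.
\item[(S3)] In the remaining cases, call one of the two edges \emph{heavy} if it joins two cells of $Y$ or is the north edge of a reader. A heavy edge has strength $11$. An edge that is not heavy has strength $3$ if the other one is heavy, and $7$ if it is not. As an exception, $S=7$ throughout this case in row $0$.
\end{itemize}
The same rules, applied to row $y_R$, give the strengths on top of the body. The edge from the body to the margin has strength $0$ in an injection row and $7$ otherwise, the latter in agreement with (S3).

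\begin{lemma}\label{lem:strengths}
With these strengths, $Y$ is $22$-stable. Every body cell $p\notin Y$ has $W+S\le14$, and its north and east edges to cells of $Y$ have total strength at most $7$.
\end{lemma}

\begin{proof}
Since $c\ge2$, every grid edge of $Y$ lies on a $2\times2$ square inside $Y$. So every cut of $Y$ contains at least two grid edges. All grid edges of $Y$ have strength $11$, except for the west edges of readers with $(W,S)=(0,11)$. If $(x,y)$ is such a reader, then $\{x-1,x\}\times\{y-1,y,y+1\}\subseteq Y$. Neither $y-1$ nor $y+1$ is an injection row. The endpoints of the exceptional edge are therefore joined by two edge-disjoint paths of strength-$11$ edges, one through each of these rows. Thus every cut of $Y$ contains two edges of strength $11$.

A cell outside $Y$ has at most one heavy edge among its west and south edges, and none in row $0$. This gives $W+S\le14$. Next, consider an edge from $p\notin Y$ to a north or east neighbor $q\in Y$. If $q$ is the seed or a reader, the edge has strength $0$. Otherwise it is not heavy, because the north neighbor of a reader is in the reader's block, so it has strength at most $7$. Finally, if both neighbors lie in $Y$, then $p$ is the northeast corner of its block. For each of them, the other edge in (S3) then lies inside a block of $Y$ and is heavy. So each of the two edges from $p$ has strength at most $3$.
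\end{proof}

\subsection{The Tile Types}

All labels below come from finite sets that do not depend on $X$ or $c$. We let $T$ consist of the gadget types and of all types that occur below for some $X$ and $c$. Then $T$ is finite.

\paragraph{Rows between injections.}
Fix a batch $t$, and for a row $y$ in it put $j(y)=\lfloor(y-y_t)/c\rfloor$. The \emph{row tag} $r(y)$ records whether $y$ is the first row of its blocks, whether it is the last, and which of $y-1$ and $y+1$ are injection rows. The \emph{column tag} $\kappa(x)$ records whether $x$ is the first column of its blocks, whether it is the last, and which of $(x+1,y_t)$ and $(x,y_{t+1})$ are readers. If $x=w(y)$ for a non-injection row $y$ of the batch, then $\kappa(x)$ also contains $r(y)$.

The data of the batch form a shift register $\rho$, defined by
\[
\rho(ci)=0,\qquad \rho(ci-1-j)=\nu\big(i,\;t(c-1)+j\big)\quad(i\in\Z,\ 0\le j\le c-2).
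\]
The register moves one cell east with each new row of blocks. For a body cell $(x,y)$ in a non-injection row, put
\[
V(x,y)=\big(\kappa(x),\,\rho(x-j(y))\big),\qquad
H(x,y)=\big(r(y),\,\rho(x-j(y)),\,\nu(\lfloor x/c\rfloor,\lfloor y/c\rfloor),\,[x=w(y)]\big),
\]
where the last entry of $H$ is a truth value. The east edge of the cell has label $H(x,y)$. Its south edge has label $V(x,y)$, unless the south neighbor is a reader, in which case the label will contain $V(x,y)$. The inputs of the tile are its west and south sides, or just its south side if it is first in its row. South edges of injection rows carry the glues $\gamma_s$.

We check (T2) for these tiles. A first tile reads $r(y)$ from its column tag, lies in a block with $\nu=0$, and has no north glue. Its east edge has strength $3$ or $7$, according to whether the cell beneath its east neighbor is a reader, and the tags record this.

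Any other tile reads $r(y)$ from the west. It also learns the value of $\nu$ for its own block. If $x=ci$, this value is the register entry $\rho(ci-1-j(y))$ in $H(x-1,y)$. Otherwise it is the $\nu$-entry of $H(x-1,y)$. This determines $H(x,y)$. If $y+1$ is not an injection row, the register entry of $V(x,y+1)$ is that of $H(x-1,y)$ when $y$ is the last row of its blocks, and that of $V(x,y)$ otherwise. Finally, $\nu$ and the tags tell the tile which of the nine cells centered at it lie in $Y$, and whether $(x,y+1)$ and $(x+1,y-1)$ are readers. The last entry of $H(x-1,y)$ tells it whether $(x,y+1)$ is first in its row. By (S1)--(S3), this determines the strengths of its north and east edges.

\paragraph{Injection rows.}
A non-reader other than the seed has west and south inputs. Its west label is the pair consisting of its own north and east glues. Only three non-readers can be consecutive, so these pairs are nested to bounded depth.

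The west edge of a reader, when it has strength $11$, carries a fixed glue $\eta$. A reader has two inputs: its north side, and whichever of its west and south sides has positive strength. For a reader $q=(x,y_t)$, let $z(q)$ list its second input side and glue, its east glue, and $V(x,y_t+1)$. The last entry is omitted if $q$ is first in its row. The north glue of $q$ is the \emph{read glue} with label $(z(q),12)$ and strength $11$. It first binds to the scaffold, and later it is the south input of the body tile above $q$. Condition (T2) is immediate for both kinds of tile.

The seed has east glue $\eta$ and north glue $V(0,1)$ of strength $11$. Since $\rho(0)=0$ and $\kappa(0)$ is always the same in batch $0$, the seed does not depend on $X$ or $c$.

\paragraph{The margin.}
In a non-injection row, the tile in column $m$ has inputs $H(m-1,y)$ and the letter $\vdash$. It presents $\mu$ to the north if $y+1$ is an injection row, and $\vdash$ otherwise. It sends a signal \gl{copy} to the east, and the following tiles pass this signal east and their south letters north.

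In an injection row, the tile in column $m$ has the single input $\mu$. It presents $\vdash$ to the north and sends a signal \gl{seek} to the east. The following tiles copy their letters, except that the first $\bullet$ becomes $\circ$ and turns \gl{seek} into \gl{done}. All three signals have strength $7$.

In every row, the tile over $\dashv$ attaches a \emph{cap} in column $e$ by a glue of strength $14$, whose label says whether the row is an injection row. If it is, the cap presents northward the start glue of the scaffold machine, which has strength $12$ and which we call the \emph{trigger}. Caps have no other glues. Thus the margin in row $y_t$ presents
\[
\vdash\pi\circ^{t+1}\bullet^{R-t}\dashv
\]
followed by the trigger.

\paragraph{The scaffold.}
Let $L=m-w(y_t)$. For $1\le i\le L$, let $z_i=z((m-i,y_t))$ if that cell is a reader. Let $z_i$ be a blank symbol $\square$ otherwise, and also for $i>L$. This sequence is computable from the word on the margin. We apply Lemma~\ref{lem:machine} with $\tau=12$ to obtain a machine that occupies at least $L+11$ rows, starting in row $y_t+1$. Number its rows $n=0,1,\dots$ from the top. We choose its output so that row $n$ presents westward the label $z_{n+1}$ with strength $12-\min(n,11)$. The default glue $g$ is $\square$ with strength $1$.

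The \emph{curtain} turns these labels south. For $1\le i\le L$, it occupies column $m-i$ from row number $i-1$ down to the bottom row of the machine. Its tile in row number $n$ has \emph{depth} $d=n-i+1$ and the following glues.
\begin{center}
\begin{tabular}{llll}
Side & Label & Strength & Role\\ \hline
east & $z_{n+1}$ & $12-\min(d,11)$ & input\\
north & $(z_i,\min(d,12))$ & $\min(d,11)$ & input, if $d\ge1$\\
west & $z_{n+1}$ & $12-\min(d-1,11)$ & output, if $d\ge1$ and $i<L$\\
south & $(z_i,\min(d+1,12))$ & $\min(d+1,11)$ & output
\end{tabular}
\end{center}
The inputs have total strength $12$ and determine the outputs. Indeed, $z_i=z_{n+1}$ when $d=0$, and $z_L$ is recognizable because only a first reader has $\gamma_7$ as its second input. Every tile in the bottom row has depth at least $11$. So the curtain presents to each reader of row $y_t$ its read glue, and to each non-reader the label $(\square,12)$. The vertical strengths rise gradually so that the east and south glues of each curtain tile total at most $13$. This is what will let the curtain melt.

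Condition (T1) can be read off the strengths above. Condition (T2) holds within each family of types, and no two families have the same inputs. For (T3), each family of labels is output in one direction only, and the north side of a reader is an input.

\subsection{Correctness}

Let $\alpha_t$ consist of the seed, the loader with its closing row, the two floor machines, the body below row $y_t$, and the margin up to and including row $y_t$. For $t<R$, let $\alpha_t^+$ be $\alpha_t$ together with row $y_t$ of the body.

\begin{lemma}\label{lem:stable}
Every $\alpha_t$ and $\alpha_t^+$ is $14$-stable.
\end{lemma}

\begin{proof}
Start from the loader and add the tiles in order of growth, taking the body row by row from west to east. The closing row, the floor machines, the margin and the cells under (S3) each bind to earlier tiles with strength at least $14$.

Every remaining tile $p$ is a reader or is first in its row, and we add it together with its east neighbor $q$, which falls under (S3). Let $s$ be the strength with which $p$ binds to earlier tiles, and let $W,S$ be the strengths for $q$. A cut that does not split the earlier tiles separates $\{p\}$, $\{q\}$ or $\{p,q\}$ from the rest. Its weight is at least $s+W$, $W+S$ or $s+S$, respectively. We have $W+S\ge14$. Moreover, either $s\ge11$ and $W,S\ge3$, or $p$ is a first reader and $s=W=S=7$. All three weights are therefore at least $14$.
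\end{proof}

The next fact reduces the analysis of a growth phase to a short list of glues. Let a phase at temperature $\tau\in\{12,13,14\}$ start from a $\tau$-stable assembly $\alpha$, with intended result $\beta\supseteq\alpha$. Assume that the new tiles can be ordered so that each finds all its inputs, of total strength at least $\tau$, on earlier tiles. Assume also that the only input sides of $\alpha$ facing empty cells are north sides of readers. Let $p$ be empty in $\alpha$. A glue is \emph{stray} at $p$ if it is not an input of $\beta(p)$, but is presented to $p$ by an output in $\beta$ or by a reader in $\alpha$. This includes all such glues at cells that are empty in $\beta$.

\begin{fact}\label{fact:grow}
Suppose that, as long as only tiles of $\beta$ have attached, each by all its inputs, no attachment can use a stray glue as an input and no curtain tile can attach using its south side. Then the phase always ends in $\beta$.
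\end{fact}

\begin{proof}
We argue by induction along a run. While tiles attach by all their inputs, no new input side faces an empty cell. By (T3), the next tile can bind by an output only to the north side of a reader. Only the south side of a curtain tile can do that, and this is excluded. So the tile binds by its inputs, and by (T1) it uses all of them. They are not stray, so they are inputs of $\beta(p)$. By (T1) and (T2), the tile is $\beta(p)$. The assumed order shows that the phase cannot end before $\beta$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The temperature sequence is that of Lemma~\ref{lem:loader}, then $14$, then $R$ copies of $\langle12,14,13\rangle$, and finally $22$. Its length is at most $4|\pi|+3R+6$. We follow it phase by phase.

\medskip\noindent\emph{The first phase at $14$ ends in $\alpha_0$.}
The stray glues are the floor glues $\gamma_7$, the north and east glues of the seed, and the glues on top of the margin. Each has strength at most $12$. Each is alone at its cell, except that $(1,0)$ receives both $\eta$ and $\gamma_7$, and no type has these two inputs. Fact~\ref{fact:grow} applies.

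\medskip\noindent\emph{Temperature $12$ takes $\alpha_t$ to $\alpha_t^+$ together with the scaffold.}
The intended order is the machine, then the curtain, then row $y_t$ from west to east. There are four kinds of stray glue.
\begin{enumerate}
\item The floor west of the body and the first readers of earlier rounds present glues to cells that stay empty. Each has strength at most $11$ and is alone at its cell. These are the only exposed readers of $\alpha_t$, so no curtain tile attaches using its south side.
\item In row $0$, the floor presents $\gamma_7$ to readers with $S=0$. A type with input $\gamma_7$ is either a non-reader, which needs a west glue other than $\eta$, or a first reader, which needs its own read glue. Neither glue is presented there.
\item The curtain presents $(\square,12)$ to the non-readers. Only curtain types have this input. They also need a curtain glue from the east, and none appears in row $y_t$.
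\item The non-readers present their north glues to row $y_t+1$. A type with such a glue as one of two inputs also needs a label $H$ from the west, and none appears in that row. The only such glue that is a single input is presented to $(w(y_t)+1,y_t+1)$. It appears after the first reader has attached. That reader needs the curtain tile above it, which in turn needs its east neighbor. So the cell in question is already filled.
\end{enumerate}
Fact~\ref{fact:grow} applies.

\medskip\noindent\emph{Temperature $14$ leaves $\alpha_t^+$.}
The curtain can be deleted one tile at a time, taking its columns from west to east and each column from the top down. Each tile is then held only on its east and south sides, with total strength at most $13$. The machine can next be deleted in reverse order of growth, each tile being held with strength $12$. By Lemma~\ref{lem:stable}, the $14$-core is $\alpha_t^+$.

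The only mismatches presented to the scaffold are the north glues of non-readers, which have strength at most $13$. A type that matches one of them is a body tile of a non-injection row. Its other glues do not match the neighboring scaffold tiles. Fact~\ref{fact:heat} applies.

\medskip\noindent\emph{Temperature $13$ takes $\alpha_t^+$ to $\alpha_{t+1}$.}
The intended order is row by row, from west to east. A curtain tile could bind only by its south side, with strength $11$. The trigger of row $y_t$ is stray at the cell of the next cap, but it is a single input of strength $12$. All other stray glues face cells that stay empty: they are floor glues, read glues of first readers, and glues on top of the new body and margin. Each has strength at most $12$ and is alone at its cell. Fact~\ref{fact:grow} applies.

\medskip\noindent\emph{Temperature $22$ takes $\alpha_R$ to an assembly with domain $Y$.}
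Delete the body and margin tiles outside $Y$ one at a time, taking the rows from top to bottom and each row from east to west. By Lemma~\ref{lem:strengths}, each body tile is held with strength at most $14+7=21$ when its turn comes. Each margin tile is held with strength $14$. Delete the floor machines in reverse order of growth. Each of their tiles has inputs of total strength $14$ and at most one bond to $Y$, of strength $7$. The loader and its closing row are now held only by the bond of strength $18$, because the cells $(-6,0),\dots,(-1,0)$ are not in $Y$. Since $Y$ is $22$-stable, it is the $22$-core.

There are three kinds of mismatch in $\alpha_R$. Those in the loader are covered by Lemma~\ref{lem:loader}(c). A type that matches a trigger under a cap matches nothing else there. A type that matches $\gamma_7$ under a reader with $S=0$ matches neither $\eta$ on the west nor that reader's read glue on the north, so it binds with strength at most $7+11$. Fact~\ref{fact:heat} applies.

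\medskip
Every phase is thus finite and has only one possible result, and the last result has domain $Y=X^c$.
\end{proof}

\subsection{Minimum Scale and Optimum Temperature Sequences}

\begin{corollary}\label{cor:two}
The tile set of Theorem~\ref{thm:upper} uniquely produces $X^2$, for every shape $X$, with $O(K(X)+h(X))$ temperatures. In particular, $O(|X|)$ temperatures suffice.
\end{corollary}

\begin{corollary}\label{cor:short}
For every shape $X$ and $c=1+\lceil h(X)/K(X)\rceil$, the same tile set uniquely produces $X^c$ with $O(K(X))$ temperatures.
\end{corollary}

\begin{proof}
The first corollary is the case $c=2$. For the second, a shortest program for $X$ determines $X$ and $K(X)$, and hence $c$. So $K(X^c)\le K(X)+O(1)$, while $\lceil h(X)/(c-1)\rceil\le K(X)$.
\end{proof}

If we allow a choice between two seed tiles, then adding a copy of $T$ reflected in the diagonal replaces $h(X)$ by the smaller of the height and the width.

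\begin{remark}
Scale $2$ is optimal, because no tile set uniquely produces all horizontal lines \cite[Theorem 4.2]{Sum12}. That theorem puts the seed at one end of the line, so we note why its position does not matter. On a line of $2|T|+2$ cells, some type occurs twice on one side of the seed. Take the first phase of a run that ends in a horizontal line $\alpha$ with such a repetition, and let $s$ be the strength of its weakest bond. Consider the result of the last earlier phase with temperature above $s$, or the seed if there is no such phase. This assembly survives into $\alpha$, so it is a subline without such a repetition. The next phase has temperature at most $s$. It can extend the subline along $\alpha$ to the repeated type and then continue periodically forever.
\end{remark}

\section{Impossibility of Optimum Temperature Sequences at Constant Scale}

The first term in Theorem~\ref{thm:upper} is needed for every shape. If $G$ is the largest glue strength in a tile set, then all temperatures above $4G$ have the same effect, namely to strip the assembly to its seed. A sequence of $k$ temperatures is therefore described by $O(k)$ bits, and simulating it gives $K(X^c)=O(k)$. Whether a second term is needed is the following question.

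\begin{question}[Summers {\cite[Question 5.1]{Sum12}}]\label{q:summers}
Are there a fixed tile set and a fixed scale $c$ with which every $X^c$ can be uniquely produced using $O(K(X))$ temperatures?
\end{question}

We show that there are not. The main step bounds what a single phase can do inside a square. A \emph{configuration} of a set $B$ of cells is a partial map from $B$ to $T$.

\begin{lemma}\label{lem:window}
From a tile set $T$ one can compute a positive integer $a$ with the following property. Given a configuration $\delta$ of an $\ell\times\ell$ square $B$, one can compute a list $N(\delta)$ of at most $2^{a\ell}$ configurations of $B$ such that the following holds. Let a phase, at any temperature, start from a finite assembly that agrees with $\delta$ on $B$ and has its seed outside $B$. If the phase has no infinite run, then it has a run whose result, restricted to $B$, belongs to $N(\delta)$.
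\end{lemma}

\begin{proof}
We may assume that the temperature $\tau$ is at most $4G+1$. Let $\partial B$ be the $4\ell$ cells outside $B$ that are adjacent to it. Fix an order on pairs of a cell of $B$ and a tile type. To \emph{saturate} $B$ is to make the first available attachment inside $B$, repeatedly, until there is none.

We choose the following run. First delete down to the $\tau$-core $C$, and saturate $B$. Call the tiles now in $B\cup\partial B$ the \emph{base}. Then attach tiles outside $B$ one at a time, saturating $B$ after each tile that lands in $\partial B$, until the phase ends. No deletions are possible after $C$ is reached.

For each cell $r\in\partial B$ that is filled after the base, the \emph{piece} $Q_r$ consists of $r$ and the cells filled in the saturation that follows. Let $D$ be the directed graph on $\partial B$ that has an arc $r\to r'$ whenever $Q_r$ and $Q_{r'}$ contain adjacent cells and $r$ was filled before $r'$. It is acyclic. The \emph{record} of the run consists of $\tau$, the graph $D$, and, for each cell of $\partial B$, its final tile (if any) and whether that tile belongs to $C$.

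\begin{fact}\label{fact:base}
The base is computable from $\delta$ and the record.
\end{fact}

Call a set $F$ of occupied cells of $\delta$ \emph{held} if every nonempty $Z\subseteq F$ is bonded to $(F\setminus Z)\cup(C\cap\partial B)$ with strength at least $\tau$. The set $C\cap B$ is held, because $C$ is $\tau$-stable and the seed is outside $B$. Conversely, if $F$ is held, then $C\cup F$ is $\tau$-stable: a cut either splits $C$ or has one side contained in $F\setminus C$. So $C\cap B$ is the largest held set, which can be computed from $\delta$ and the record. The first saturation depends only on $C\cap(B\cup\partial B)$. This proves Fact~\ref{fact:base}.

\begin{fact}\label{fact:planar}
The graph $D$ belongs to a computable family of at most $36^{4\ell}$ graphs.
\end{fact}

Each piece is connected. Indeed, $B$ was saturated before $r$ was filled, so each further cell of $Q_r$ is adjacent to an earlier one. The pieces are disjoint. Suppose that two arcs of $D$ had four distinct endpoints that alternate around $\partial B$. Then $B\cup\partial B$ would contain two disjoint grid paths joining alternating points of its boundary, which is impossible in the plane. So the edges of $D$ do not cross when $\partial B$ is drawn as a convex polygon, and they lie in a triangulation of that polygon. There are fewer than $4^{4\ell}$ triangulations, and each has fewer than $8\ell$ edges. Each edge is either absent or oriented in one of two ways. This gives at most $4^{4\ell}3^{8\ell}=36^{4\ell}$ graphs and proves Fact~\ref{fact:planar}.

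\begin{fact}\label{fact:replay}
The final configuration of $B$ is computable from the base and the record.
\end{fact}

We \emph{replay} the run. Starting from the base, put down the remaining tiles of $\partial B$ in any topological order of $D$, and saturate $B$ after each. We claim that the saturation after $r$ makes the same attachments as in the actual run.

Assume that this holds for all pieces replayed before $Q_r$, and that the same initial part of $Q_r$ has been placed in both processes. A cell of $Q_r$ that is still empty has the same occupied neighbors in both, because adjacent pieces occur in the same relative order. So the same types can attach there. It remains to show that, in both processes, nothing can attach at an empty cell $q\in B\setminus Q_r$.

In the actual run, an available attachment at $q$ would stay available until $q$ was filled, and this would put $q$ in $Q_r$. In the replay there are two cases. If the actual run never fills $q$, then nothing can attach at $q$ even in the final assembly, which contains all tiles now present. Otherwise $q\in Q_{r'}$ for some $r'$ that is replayed after $r$. Each neighbor of $q$ now present lies in the base, or in a piece that is adjacent to $Q_{r'}$ and is replayed before it. Such a piece also precedes $Q_{r'}$ in the actual run. All these neighbors were therefore present just before $r'$ was actually filled, when $B$ was saturated and $q$ was empty. So nothing can attach at $q$.

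The two processes thus have the same available attachments, and they make the same choice or both stop. This proves Fact~\ref{fact:replay}.

There are at most $(4G+1)\big(36(2|T|+1)\big)^{4\ell}$ candidate records, which is at most $2^{a\ell}$ for a computable $a$. Let $N(\delta)$ consist of the results of replaying those that are well formed.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a computable sequence of shapes $X_n$, $n\ge10$, of height $n$ and width $2n$, with the following property. For every tile set $T$ there is an $\varepsilon>0$ such that, for all sufficiently large $n$ and all $c\ge1$, every system $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ that uniquely produces $X_n^c$ has $k>\varepsilon n/c$.
\end{theorem}

\begin{proof}
Enumerate all tile sets as $T_1,T_2,\dots$, and let $a_j$ be the constant of Lemma~\ref{lem:window} for $T_j$. Start from the empty configuration of an $\ell\times\ell$ square and apply $N$ to every member of the current list, $k$ times. This gives a computable list $\mathcal N_j(\ell,k)$ of at most $2^{a_j\ell k}$ configurations.

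A \emph{comb} is a subset of $\{0,\dots,n-1\}^2$ that contains column $0$ and all even rows. Every comb is a shape, and there are $2^{\lfloor n/2\rfloor(n-1)}\ge2^{n^2/5}$ combs. Call a comb $Z$ \emph{easy} if $Z^c$ is the domain of a member of $\mathcal N_j(cn,k)$ for some positive integers $j,c,k$ with $j\le n$ and $a_jck\le n/10$. There are at most $n^3$ such triples, and each makes at most $2^{n^2/10}$ combs easy. Since $n^3<2^{n^2/10}$ for $n\ge10$, some comb is not easy. Let $Z_n$ be the first such comb in lexicographic order. It is computable from $n$. Let $X_n$ consist of two copies of $Z_n$ side by side.

Suppose that $n\ge\max(j,10)$ and that $T_j$ uniquely produces $X_n^c$ in $k$ phases. Wherever the seed lies, one of the two $cn\times cn$ squares holding a copy of $Z_n^c$ does not contain it. Call this square $B$. It is initially empty. Applying Lemma~\ref{lem:window} phase by phase gives a complete run whose result, restricted to $B$, lies in $\mathcal N_j(cn,k)$. The domain of that restriction is $Z_n^c$. Since $Z_n$ is not easy, $k>n/(10a_jc)$.
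\end{proof}

\begin{corollary}
The answer to Question~\ref{q:summers} is negative. More strongly, for a fixed tile set and a fixed scale $c$, no computable function of $K(X)$ bounds the number of temperatures needed to produce $X^c$ for all $X$.
\end{corollary}

\begin{proof}
Let $F$ be computable, and put $n=s\,(1+\max_{i\le s}F(i))$. Then $X_n$ is computable from $s$, so $K(X_n)=O(\log s)$. For large $s$ we have $K(X_n)\le s$, and Theorem~\ref{thm:lower} gives $k>(\varepsilon s/c)\,F(K(X_n))\ge F(K(X_n))$.
\end{proof}

\begin{remark}
We have $K(X_n^c)=O(\log n)$ for $c\le n$. Hence Theorems~\ref{thm:upper} and~\ref{thm:lower} match for all $2\le c\le n/\log n$: our tile set produces $X_n^c$ with $O(n/c)$ temperatures, and every tile set needs $\Omega(n/c)$. Likewise, producing a scaling of $X_n$ with $O(K(X_n))$ temperatures requires $c=\Omega(h(X_n)/K(X_n))$. So the scale in Corollary~\ref{cor:short} is optimal in the worst case, up to a constant factor.
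\end{remark}

\section{Conclusion}

One tile set assembles every shape $X$ at every scale $c\ge2$ with $O(K(X^c)+h(X)/c)$ temperatures. The first term is necessary for every shape, the second is necessary in the worst case, and scale $1$ is impossible. In particular, a constant scale and a Kolmogorov-optimum temperature sequence cannot be achieved together. As in \cite{Sum12}, we have counted only tile types, scale and temperature changes. Our intermediate assemblies are as large as the computation of $\pi$ requires, and we use the fact that the model lets tiles leave enclosed holes.

The shapes $X_n$ are dense, so in terms of area our lower bound is $\Omega(\sqrt{|X|}/c)$. For sparse shapes of large height and width, this can be much smaller than our upper bound.

\begin{question}
Is there a tile set that uniquely produces $X^c$, for every shape $X$ and every $c\ge2$, with $O(K(X^c)+\sqrt{|X|}/c)$ temperatures?
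\end{question}

\begin{thebibliography}{99}
\bibitem{ACGH01} L. Adleman, Q. Cheng, A. Goel, and M.-D. Huang, \emph{Running time and program size for self-assembled squares}, STOC 2001, 740--748.
\bibitem{AGKS05} G. Aggarwal, Q. Cheng, M. H. Goldwasser, M.-Y. Kao, P. Moisset de Espan\'es, and R. T. Schweller, \emph{Complexities for generalized models of self-assembly}, SIAM J. Comput. \textbf{34} (2005), 1493--1515.
\bibitem{CLSW18} C. Chalk, A. Luchsinger, R. Schweller, and T. Wylie, \emph{Self-assembly of any shape with constant tile types using high temperature}, ESA 2018, LIPIcs \textbf{112}, Article 14.
\bibitem{DDF08} E. D. Demaine, M. L. Demaine, S. P. Fekete, M. Ishaque, E. Rafalin, R. T. Schweller, and D. L. Souvaine, \emph{Staged self-assembly: nanomanufacture of arbitrary shapes with $O(1)$ glues}, Natural Computing \textbf{7} (2008), 347--370.
\bibitem{DPSS11} E. D. Demaine, M. J. Patitz, R. T. Schweller, and S. M. Summers, \emph{Self-assembly of arbitrary shapes using RNAse enzymes: meeting the Kolmogorov bound with small scale factor}, STACS 2011; arXiv:1004.4383.
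\bibitem{Dot10} D. Doty, \emph{Randomized self-assembly for exact shapes}, SIAM J. Comput. \textbf{39} (2010); arXiv:0901.1849.
\bibitem{FSW18} D. Furcy, S. M. Summers, and C. Wendlandt, \emph{New bounds on the tile complexity of thin rectangles at temperature-1}, arXiv:1808.04358.
\bibitem{KS06} M.-Y. Kao and R. Schweller, \emph{Reducing tile complexity for self-assembly through temperature programming}, SODA 2006, 571--580.
\bibitem{LSW16} A. Luchsinger, R. Schweller, and T. Wylie, \emph{Self-assembly of shapes at constant scale using repulsive forces}, arXiv:1608.04791.
\bibitem{MPS14} P.-\'E. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow, and D. Woods, \emph{Intrinsic universality in tile self-assembly requires cooperation}, SODA 2014; arXiv:1304.1679.
\bibitem{PR25} M. J. Patitz and T. A. Rogers, \emph{An axiomatic study of leveraging blockers to self-assemble arbitrary shapes via temperature programming}, DNA 31 (2025), LIPIcs \textbf{347}, Article 8.
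\bibitem{RW00} P. W. K. Rothemund and E. Winfree, \emph{The program-size complexity of self-assembled squares}, STOC 2000, 459--468.
\bibitem{ScW15} N. Schiefer and E. Winfree, \emph{Universal computation and optimal construction in the chemical reaction network-controlled tile assembly model}, DNA 21 (2015).
\bibitem{See82} N. C. Seeman, \emph{Nucleic acid junctions and lattices}, J. Theoret. Biol. \textbf{99} (1982), 237--247.
\bibitem{SW07} D. Soloveichik and E. Winfree, \emph{Complexity of self-assembled shapes}, SIAM J. Comput. \textbf{36} (2007), 1544--1569.
\bibitem{Sum12} S. M. Summers, \emph{Reducing tile complexity for the self-assembly of scaled shapes through temperature programming}, Algorithmica \textbf{63} (2012); arXiv:0907.1307.
\bibitem{Win98} E. Winfree, \emph{Algorithmic self-assembly of DNA}, Ph.D. thesis, California Institute of Technology, 1998.
\end{thebibliography}

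\section{Technical Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
Take a one-tape Turing machine that emits an element of $\Gamma$ at every step. It starts on an end marker just after $\vdash\! u$ and first moves west. It never overwrites $\vdash$, writes it elsewhere, or moves west of it. It emits $g$ while it computes $f(u)$. It then sweeps over $f(u)$, emitting one letter per step, and halts with the last letter.

Each row of tiles performs one step. A tape cell without the head is represented by a letter glue of strength $7$. The cell with the head is represented by a glue of strength $\tau$ labeled with the state and the letter, and the start glue is the first such glue. The tile over the head has this glue as its single input, and presents the written letter to the north. It sends a signal of strength $\tau-7$ in each direction. The label of a signal gives its direction, the emitted glue, and whether this step is the last. On the side to which the head moves, it also gives the new state.

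Every other tile over the tape has a letter and a signal as its two inputs. If the signal contains a state, the tile presents the new head glue to the north and drops the state from the signal. Otherwise it copies its letter. In both cases it passes the signal on. The tile over $\vdash$ presents the emitted glue to the west in place of a signal. The tile over the end marker writes a blank and, in place of a signal, attaches one more tile to the east by a glue of strength $\tau$. That tile presents a new end marker to the north. The marker thus moves east at every step, and the head never reaches it again. The last row has no north glues and is not extended.

In each type the inputs determine the outputs and have total strength $\tau$, and each label is output in one direction only. So (T1)--(T3) hold, and the argument of Fact~\ref{fact:grow} applies with no stray glues. The number $s$ is found by running the machine.
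\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loader}]
Number the columns $-6,\dots,0$ as positions $1,\dots,7$. Rows alternate between \emph{spacers} and \emph{bit rows}. Every spacer presents southward the following glues.
\begin{center}
\begin{tabular}{l|ccccccc}
Glue & $n_1$&$n_2$&$n_3$&$n_4$&$n_5$&$n_6$&$n_7$\\ \hline
Strength & $7$&$15$&$17$&$16$&$7$&$15$&$7$
\end{tabular}
\end{center}
Adjacent tiles within a spacer or a domino are joined by a glue of strength $18$ that is unique to that pair of types. The \emph{outer} glues are those on the west side of position $1$ and on the east side of position $7$. They belong to the west and east floor machines, respectively. The glues \gl{go}, \gl{next}, $\gl{fill}_1$ and $\gl{fill}_7$ have strength $18$, and \gl{stop} has strength $14$.
\begin{center}
\begin{tabular}{llp{9.6cm}}
Part & Positions & Further glues\\ \hline
first spacer & $1$--$7$ & north: the bond to the seed at $7$, and $\gamma_7$ at $1$--$6$; outer: $\vdash$\\
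later spacer & $1$--$7$ & north: \gl{next} at $3$, $\gl{fill}_1$ at $1$, $\gl{fill}_7$ at $7$; outer: blank letter\\
plug & $3$ & north: $n_3$; south: \gl{stop}\\
latch domino & $4,5$ & north: $n_4,n_5$; west side of $4$: \gl{go}\\
relay & $3$ & east: \gl{go}; south: \gl{next}\\
one-dominoes & $1,2$ and $6,7$ & north: the corresponding $n_i$; outer: letter $1$\\
zero-dominoes & $1,2$ and $6,7$ & south: $\gl{fill}_1$ at $1$, $\gl{fill}_7$ at $7$; outer: letter $0$\\
closing row & $1$--$7$ & north: \gl{stop} at $3$; joined by unique glues of strength $14$; outer: start glues
\end{tabular}
\end{center}
The temperature sequence begins with $18$, which builds the first spacer. For each bit of the string $\pi1$ it continues with $\langle17,16,18\rangle$ if the bit is $0$, and with $\langle17,16,15,18\rangle$ if the bit is $1$. The very last $18$ is omitted. The length is at most $4|\pi|+4$.

Suppose that the assembly is $18$-stable and ends in a spacer. At temperature $17$, only the plug attaches. At $16$, only the latch attaches, and its glue \gl{go} is blocked by the plug. At $15$, if that temperature is used, only the two one-dominoes attach. A complete latch or one-domino is held from the north with strength at least $22$ and has an internal bond of strength $18$. So at temperature $18$ the only possible step is to delete the plug, which cannot return.

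The relay then attaches in the vacated cell and starts the next spacer. If the one-dominoes are absent, the \gl{fill} glues put zero-dominoes in their places. If they are present, these glues are blocked. The result is again $18$-stable and ends in a spacer. Throughout, each cell outside the rectangle receives at most one glue, of strength at most $11$, apart from the glues $n_i$, \gl{next} and \gl{stop} below its current last row. So nothing else attaches.

After the last bit, the plug is still in place and exposes \gl{stop}. The two sides spell $\vdash$ followed by the bits of $\pi1$, separated by blanks. This proves (a) and (b).

For (c), the mismatches are $n_3$ at a relay, \gl{go} at the last plug, the glues $n_i$ at zero-dominoes, and the \gl{fill} glues at one-dominoes. Each cell receives at most one of them. It is matched only by the competing type for that cell (plug against relay, one against zero), and competing types have no glue in common. So the competing type binds on one side only, with strength at most $18$.
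\end{proof}

\end{document}
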